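# Strange Nonchaotic Attractors Exist in the Cosine-Forced Logistic Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logistic map with cosine forcing at the golden mean frequency is a standard source of numerical examples of strange nonchaotic attractors (SNAs). Later computations have cast doubt on many of these examples, and existence has been proved only for specially designed forcing. True SNAs are shown here to occur in the original model, for every Diophantine frequency and at arbitrarily small forcing amplitude. For the golden mean, the corresponding parameters accumulate on every Misiurewicz point of the unforced map. On these attractors the fraction of positive finite-time Lyapunov exponents is bounded above and below by decaying exponentials. The proof uses no computer assistance.

## I. INTRODUCTION

Strange nonchaotic attractors, introduced by Grebogi et al. [1], are attracting invariant graphs of quasiperiodically forced systems that have a negative Lyapunov exponent and yet are not continuous curves. Much of what is believed about them comes from the map of Heagy and Hammel [2],

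$$x_{n+1}=\alpha(1+\epsilon\cos2\pi\phi_n)\,x_n(1-x_n),\qquad \phi_{n+1}=\phi_n+\omega \pmod 1, \tag{1}$$

usually with $\omega=(\sqrt5-1)/2$ and $\alpha(1+\epsilon)\le4$. Write $\lambda_N=N^{-1}\ln|\partial x_N/\partial x_0|$ for the finite-time Lyapunov exponent and $\Lambda$ for its limit. Let $F_+(N)$ be the probability, on the attractor, that $\lambda_N>0$.

Prasad, Mehra and Ramaswamy [3] computed the phase diagram of Eq. (1). They reported SNAs along the borders of the chaotic regions and inside periodic windows. They also found that $F_+(N)$ decays exponentially on some of these and as a power law on others.

The question addressed here is whether Eq. (1) has any SNA at all. Subsequent work has left the following picture.

- Haro and Simó [4] gave evidence that some "fractalized" attractors are smooth, though extremely wrinkled, curves. Jorba, Rabassa and Tatjer [5] repeated the search for SNAs in Eq. (1) with longer orbits, and found that the set of candidate parameters shrinks as the orbit length grows.

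- Existence theorems are available for pinched maps [6] and for classes of invertible maps [7]. They do not cover the folding dynamics of Eq. (1).

- The closest result is due to Bjerklöv [8], and was extended by Ohlson Timoudas [9]. The map $x\mapsto a(\phi)x(1-x)$ has an SNA, at a tuned parameter value, when $a$ is close to $3/2$ except at two very narrow peaks. The narrowness of the peaks is the large parameter on which the proof depends. A cosine has no such parameter.

- Remo, Fuhrmann and Jäger [10] proved two-sided exponential bounds on $F_+(N)$ for strongly nonlinear pinched monotone maps.

To our knowledge, no SNA had been proved to exist in the phase diagram of Eq. (1), at any frequency.

Let $f_\alpha(x)=\alpha x(1-x)$. A parameter $\alpha_*\in(2,4]$ is a *Misiurewicz point* if the critical orbit $v_j=f_{\alpha_*}^j(1/2)$ is eventually periodic but not periodic. Examples are $\alpha_*=4$, the band-merging points, and the crises that end the windows. Put

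$$D_j=(f_{\alpha_*}^{\,j-1})'(v_1),\qquad H(z)=\sum_{j\ge1}\frac{v_j}{D_j}z^{j-1}. \tag{2}$$

**Theorem.** *Let $\omega$ be Diophantine, and let $\alpha_*$ be a Misiurewicz point with $H(e^{2\pi i\omega})\ne0$. There is a sequence of parameters $(\alpha,\epsilon)\to(\alpha_*,0)$, with $\epsilon>0$ and $\alpha(1+\epsilon)<4$, at each of which Eq. (1) cyclically permutes finitely many measurable graphs over the circle. Give these bands equal weight, and Lebesgue measure in $\phi$. Then:*

1. *They form a nonchaotic attractor: $\Lambda<0$. There is an open strip around $x=1/2$ such that, for almost every $\phi_0$ and every $x_0$ in the strip, the orbit approaches the bands exponentially fast and $\limsup\lambda_N<0$.*

2. *The attractor is strange. No band agrees almost everywhere, on any arc, with a continuous function. The support of the invariant measure contains a repelling periodic torus.*

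3. *There are $\gamma_\pm>0$ such that $e^{-\gamma_+N}\le F_+(N)\le e^{-\gamma_-N}$ for all large $N$.*

*The condition on $H$ holds for every $\omega$ if $\alpha_*=4$. It holds at every Misiurewicz point if $\omega$ is the golden mean, or any algebraic irrational.*

As in [8], strangeness comes from an orbit of the attractor that passes through the critical point and lands on a repelling torus. The new ingredient is the source of the large parameter. In a window of period $p$ the forcing acts with frequency $p\omega$ mod 1, which can be made small even for the golden mean. The slowly forced return map then has a *canard* [11], an orbit that follows a repelling fixed point for a long, adjustable time. We adjust this time to produce the collision.

Section II reduces Eq. (1) to a slowly forced quadratic map. Section III constructs the repelling torus, estimates the Lyapunov exponents, and locates the collision. Section IV summarizes the result and its limits.

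## II. FORCED LOGISTIC MAP: WINDOWS OF THE PHASE DIAGRAM

At a Misiurewicz point the critical orbit lands on a repelling cycle, so the series (2) converges for $|z|\le1$. Its sum is a rational function with algebraic coefficients, and $H(0)\neq0$. For algebraic irrational $\omega$, the number $e^{2\pi i\omega}$ is transcendental by the Gelfond–Schneider theorem, so it is not a zero of $H$. For $\alpha_*=4$ one has $H\equiv1$. This proves the last assertions of the Theorem.

We use two standard facts about a Misiurewicz point.

- The preimages of $1/2$ are dense in $[0,1]$ [12].
- Transversality holds: $H(1)\ne0$ [13]. Equivalently, if $v_l$ is periodic and $z(\alpha)$ is its continuation, then $f_\alpha^l(1/2)-z(\alpha)$ has a simple zero at $\alpha_*$.

Take a preimage of $1/2$ close to $v_l$, and pull it back repeatedly along the cycle. By transversality, $f_\alpha^l(1/2)$ meets each sufficiently deep pullback at a parameter near $\alpha_*$. This gives superstable parameters $\alpha_p\to\alpha_*$ for all large periods $p$ in an arithmetic progression $p_0+d\mathbb N$.

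From now on $v_j$ and $D_j$ refer to $\alpha_p$, and $M=D_p$. The critical orbit spends all but a bounded number of steps near the repelling cycle. Hence $|v_j-1/2|\ge1/C$ for $0<j<p$, and

$$|D_k/D_j|\ge C^{-1}e^{(k-j)/C}\qquad(1\le j\le k\le p).$$

Consequently $H_p(z)=\sum_{j\le p}v_jz^{j-1}/D_j$ converges to $H$ uniformly on $|z|=1$.

The next lemma is a forced version of the classical rescaling of windows [14]. Let $\|\cdot\|$ denote the distance to $2\pi\mathbb Z$.

**Lemma 1.** *There are arbitrarily small $\nu>0$, and periods $p$ with $\nu\equiv2\pi p\omega \pmod{2\pi}$, such that*

$$\|k\nu\|\ge e^{-k^{1/4}}\quad\text{for all } k\ge1/\nu, \tag{3}$$

*and the following holds. For $|R-3|\le1$ and $|\kappa|\le1$ there is a pair $(\alpha,\epsilon)$, continuous in $(R,\kappa)$, at which the $p$-th iterate of Eq. (1) is, in affine coordinates,*

$$\begin{gathered}y\mapsto g_\theta(y)=c(\theta)-y^2+h(\theta,y^2),\qquad\theta\mapsto\theta+\nu,\\ c(\theta)=-\tfrac14+\tfrac14R^2\sin^2(\theta/2)+\kappa.\end{gathered} \tag{4}$$

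*The $C^2$ norm of $h$ on $S^1\times[0,9]$ is at most $\eta=e^{-5/\nu}$. These pairs satisfy $\epsilon>0$ and $\alpha(1+\epsilon)<4$, and tend to $(\alpha_*,0)$ as $\nu\to0$.*

*Proof.* Put $\alpha=\alpha_p+\Delta M^{-2}$, $\epsilon=\mathcal E M^{-2}$ and $x_0=\frac12+y/(\alpha_pM)$, with $\Delta,\mathcal E,y$ bounded. Let $\delta_j=x_j-v_j$ and $\tau_j=\Delta/\alpha_p+\mathcal E\cos2\pi(\phi+j\omega)$. Then

$$\delta_1=M^{-2}(v_1\tau_0-y^2/\alpha_p)+O(M^{-4}),$$

$$\delta_{j+1}=f_{\alpha_p}'(v_j)\delta_j+M^{-2}v_{j+1}\tau_j+O(\delta_j^2+|\delta_j|M^{-2}+M^{-4}).$$

Divide by $D_{j+1}$ and sum. Inductively $|\delta_j|\le C|D_j|M^{-2}$, and the errors add up to $O(|M|^{-3})$ because $\sum_j|D_j|\le C|M|$. The new value of $y$ is therefore

$$\alpha_pM\delta_p=-y^2+\Delta H_p(1)+\alpha_p\mathcal E\,|H_p(e^{2\pi i\omega})|\cos(2\pi\phi+\varphi_p)+O(1/|M|),$$

where $\varphi_p=\arg H_p(e^{2\pi i\omega})$. The estimate also holds for complex $y^2$ and $\phi$ in bounded sets, so it holds in $C^2$.

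Set $\theta=2\pi\phi+\varphi_p+\pi$. Both coefficients are bounded away from zero, so bounded values of $\Delta$ and $\mathcal E>0$ produce the required $c$. When $\alpha_*=4$ we have $4-\alpha_p\asymp1/|M|$, which is much larger than $M^{-2}$. Thus $\alpha(1+\epsilon)<4$ in all cases.

It remains to choose $p$. If $q$ is a continued-fraction denominator of $d\omega$, any $q$ consecutive multiples of $d\omega$ are $3/q$-dense mod 1. Since $d\omega$ is Diophantine, each denominator is bounded by a fixed power of the preceding one. So for every small $\nu_0$ there is an admissible $p\in[\nu_0^{-2},\nu_0^{-C}]$ with $\nu\in[\nu_0,2\nu_0]$.

For $k\ge1/\nu$, the Diophantine condition gives $\|k\nu\|\ge(kp)^{-C}\ge k^{-C'}$, which implies (3). Finally $|M|\ge e^{1/(C\nu^2)}$, which gives the bound on $h$. ∎

## III. RESULTS AND DISCUSSION

We now study (4) for small $\nu$. Constants $C$, and the symbols $O$ and $o$, are uniform in $\nu$ and in the parameters. A subscript $n$ denotes evaluation at $\theta_n=\theta_0+n\nu$, and $g'=\partial_yg$.

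### A. The frozen map

We shall take $R\to3$ and $\kappa\to0$. At a frozen phase the limiting map is

$$y\mapsto\tfrac14(r^2-1)-y^2,\qquad r(\theta)=3|\sin(\theta/2)|.$$

Its fixed points are $-b=-(1+r)/2$, with multiplier $1+r$, and $(r-1)/2$, with multiplier $1-r$. As $\theta$ goes from $0$ to $\pi$, the map runs from the saddle-node bifurcation to the crisis. It is superstable at $\theta_s=2\arcsin(1/3)$. Define

$$A(t)=\int_0^t\ln(1+r)\,d\theta,\qquad J(t)=\int_t^\pi\ln|r-1|\,d\theta .$$

The following elementary bounds are the main numerical input. On $[0,\pi)$, the function $\theta'(r)=2/\sqrt{9-r^2}$ is increasing and convex.

- On $0\le r\le1$ it lies in $[2/3,1/\sqrt2]$. Hence $A(\theta_s)\le(2\ln2-1)/\sqrt2<0.274$ and $J(0)\le J(\theta_s)-2/3$.

- The range $1\le r\le2$ contributes $-J_-$ to $J(\theta_s)$. Bounding $\theta'$ by its minimum and by its chord gives
$$0.707<\theta'(1)\le J_-\le\tfrac34\theta'(1)+\tfrac14\theta'(2)<0.754.$$

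- The range $2\le r\le3$ has length $L=2\arccos(2/3)=1.6821\ldots$ in $\theta$. On it, $G=\int(r-2)\,d\theta=2\sqrt5-2L=1.1078\ldots$. By concavity of the logarithm, its contribution $J_+$ satisfies
$$0.767<G\ln2\le J_+\le L\ln(1+G/L)<0.852.$$

Thus $0<J(\theta_s)<0.145$. Since $J$ first increases and then decreases to zero on $[\theta_s,\pi]$,

$$J(\theta)>0\qquad(\theta_s\le\theta<\pi). \tag{5}$$

For $t$ near $\theta_s$ we have $A(t)<0.28$. Define $t_-=t_-(t)$ by $\int_0^{t_-}|\ln(1-r)|\,d\theta=A(t)$. Then $r(t_-)<0.8$, because $\frac23\int_0^{0.8}|\ln(1-r)|\,dr>0.31$. On the circle, put

$$a_t=1-r\ \text{ on }[-t_-,0],\qquad a_t=1+r\ \text{ elsewhere}.$$

By construction $\int_{-t_-}^t\ln a_t\,d\theta=0$. On the complementary arc,

$$\int_t^{2\pi-t_-}\ln|r-1|\,d\theta=J(t)+J(0)+A(t). \tag{6}$$

At $t=\theta_s$ this is less than $2(0.145)-2/3+0.274<-0.1$.

Fix $t_*$ slightly above $\theta_s$, so that (6) is still negative. Take a closed arc $\mathcal F$ that nearly fills $(t_*,2\pi-t_-(t_*))$, and divide it into short arcs $I_i$. Choose $q_i\in(0,1]$ such that either $q_i=1$ or $2q_i>\max_{I_i}|r-1|$. Upper Riemann sums of $\ln|r-1|$ converge to its integral, so these choices can be made with

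$$\sum_i|I_i|\ln2q_i+\int_{S^1\setminus\mathcal F}\ln a_t\,d\theta\le-6\pi\chi \tag{7}$$

for some $\chi>0$ and all $t$ in an interval $[t_1,t_2]$ around $t_*$. Shrink this interval so that $\theta_s<t_1<t_2<1$, and so that $A(t)<0.28$ and $\mathcal F\subset(t,2\pi-t_-)$ throughout it. None of these choices depends on $\nu$.

### B. Slow curves

We need approximate invariant curves with exponentially small errors. The iteration follows Neishtadt [15]. The integral kernel in part (b) is of the kind used by Fruchard and Schäfke [16] for delayed period doubling.

**Lemma 2.** *Let $|R-3|\le\sqrt\nu$.*

*(a) There are a number $\kappa_\nu(R)=O(\nu)$, continuous in $R$, and a real function $B=\frac12(1+R\sin\frac\theta2)+O(\nu)$ such that, when $\kappa=\kappa_\nu(R)$,*
$$|B(\theta)^2-c(\theta)-B(\theta+\nu)|\le e^{-1/(2\nu)}\qquad(|\theta|\le2).$$

*(b) For any $\kappa=O(\nu)$ there is a real function $P=\frac12(r-1)+o(1)$ such that*
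$$|P(\theta)^2-c(\theta)+P(\theta+\nu)|\le e^{-2/\nu}\qquad(t_1\le\theta\le7/2).$$

*Proof.* (a) Start from $B_0=\frac12(1+R\sin\frac\theta2)$ and $\kappa=0$. The residual $E=B^2-c-B(\cdot+\nu)$ is then $O(\nu)$ on the complex disc $|\theta|\le4$. At each step replace $\kappa$ by $\kappa+E(0)$, and $B$ by $B-Z$, where

$$Z=\frac{E-E(0)}{R\sin(\theta/2)}.$$

The new residual is

$$Z(\theta+\nu)-Z(\theta)-2(B-B_0)Z+Z^2.$$

The product formula for the sine gives $|\sin(\theta/2)|\ge\sin1$ for $2\le|\theta|\le4$. By the maximum principle, $\sup|Z|\le0.8\sup|E|$ on any disc whose radius lies in $[2,4]$.

Reduce the radius by $3\nu$. Cauchy's estimate bounds $|Z(\theta+\nu)-Z(\theta)|$ by $\frac12\sup|Z|$. The residual therefore shrinks by a factor $0.4+O(\nu)<0.41$, and the corrections sum to $O(\nu)$. We can take $\lfloor2/(3\nu)\rfloor$ steps, and $\frac23|\ln0.41|>\frac12$.

(b) Let $a=R\sin(\theta/2)-1$, and fix $\theta_s<\theta_a<t_1$. On the rectangle $\theta_a\le\operatorname{Re}\theta\le4$, $|\operatorname{Im}\theta|\le2$, we have $\operatorname{Re}a\ge1/C$. In particular $|\arg a|<\pi/2$. Start from $P=a/2$, whose residual $E=P^2-c+P(\cdot+\nu)$ is $O(\nu)$. For a large fixed $T$, put

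$$Z(\theta)=\frac12\int_{-T}^T\frac{a(\theta)^{-1/2-is}}{\cosh\pi s}\,E(\theta-\tfrac\nu2+i\nu s)\,ds .$$

This function is real on the real axis, and $\sup|Z|\le C\sup|E|$.

Integrate $a(\theta)^{-\zeta}E(\theta+\nu\zeta)/(2i\sin\pi\zeta)$ around the rectangle $|\operatorname{Re}\zeta|\le\frac12$, $|\operatorname{Im}\zeta|\le T$. The pole at $0$ gives $E(\theta)$. The vertical sides give $a(\theta)Z(\theta)$ and, up to $O(\nu T)\sup|E|$, $Z(\theta+\nu)$. The horizontal sides give $O(e^{-\pi T/2})\sup|E|$.

Replacing $P$ by $P-Z$ changes the residual to $E-Z(\cdot+\nu)-2PZ+Z^2$, where $2P=a+O(\nu)$. It thus shrinks by a factor $e^{-3T/2}$ if $T$ is large and $\nu$ is small. Each step costs $T\nu$ in half-height and $\nu$ at each end of the rectangle. After $\lfloor2/(T\nu)\rfloor-1$ steps the residual is below $e^{-2/\nu}$. Each end has moved by at most $2/T$, which is harmless for large $T$. ∎

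From now on the parameters are $s=(R,t)$, with $|R-3|\le\sqrt\nu$ and $t\in[t_1,t_2]$. We set

$$\kappa=\kappa_\nu(R)+\sigma,\qquad\sigma=e^{-A(t)/\nu}.$$

Since $A(t)<0.28$, the offset $\sigma$ is much larger than the error in Lemma 2(a).

### C. The repelling torus

**Lemma 3.** *For small $\nu$ there is a $C^2$ function $\beta$, continuous in $s$, with*

$$g_\theta(\pm\beta(\theta))=-\beta(\theta+\nu),\qquad0.09\le\beta\le2.1.$$

*As $\nu\to0$, $2\beta\to a_t$ uniformly outside any neighbourhood of $-t_-$.*

*Let $m(\theta)=\beta(\theta+\nu)-g_\theta(0)$. There is a compact connected set $\Gamma$ of parameters, meeting both $t=t_1$ and $t=t_2$, on which $m$ has a single zero $\theta_c=\pi+o(1)$. This zero is continuous in $s$, and*

$$m(\theta)\ge\|\theta-\theta_c\|^2/C. \tag{8}$$

*Proof. Backward orbits.* A negative backward orbit $y_n=-\beta_n$ satisfies

$$\beta_n^2=c_n+\beta_{n+1}+O(\eta).$$

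This recursion is increasing in $\beta_{n+1}$. At a frozen phase with $r>0$, it carries every positive value above $(1-r)/2$ to the attracting value $b$. An orbit started at $b$ near $\theta=\pi$ therefore stays $o(1)$-close to $b$ down to $\theta=2$. From there on, $z=\beta-B$ obeys

$$(2B_n+z_n)z_n=z_{n+1}+\sigma(1+o(1)).$$

Fix a small $\delta>0$. While $|z|\le\delta$, the coefficient equals $1+3\sin(\theta_n/2)+O(\delta)$, and we solve the recursion as a linear one. The source terms contribute the positive amount

$$\sigma\exp\Big\{\frac1\nu\Big[\int_{\min(\theta_n,0)}^0|\ln(1-r)|\,d\theta+O(\delta)\Big]\Big\}.$$

The initial value contributes $o(1)$ for $\theta_n\ge0$. For $\theta_n\le0$ it contributes at most the displayed expression with $\sigma$ replaced by $e^{-A(2)/\nu}$. This is negligible, because $A(2)>(2-\theta_s)\ln2>0.9$.

Hence $|z|$ first exceeds $\delta$ at a phase $-t_-+O(\delta)$, and there $z>0$. A bounded number of further steps brings $\beta$ close to $b$, which it follows until the phase is again $2$. The orbit thus continues indefinitely. Since $\delta$ is arbitrary, it has the stated bounds and profile.

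*The invariant curve.* The backward iterates of the constant function $2.1$ decrease, and stay above the orbits just constructed. The function $\ln a_t$ has positive mean, and its integral over any interval exceeds $-0.28$. So along all these orbits and iterates, a product of $j$ consecutive factors $1/(2\beta)$ is at most $e^{0.3/\nu-j/C}$.

The iterates therefore converge, uniformly in $\theta$ and $s$, to an invariant function $\beta$. The orbits above converge to the same function as their starting time recedes, so $\beta$ has the stated profile.

*Derivatives.* Apart from negligible terms carrying a factor $\eta$,

$$2\beta_n\beta_n'=c_n'+\beta_{n+1}',\qquad2\beta_n\beta_n''=c_n''+\beta_{n+1}''-2(\beta_n')^2 .$$

The same product bound shows that the derivatives of the iterates converge, with $|\beta'|\le Ce^{0.3/\nu}$ and $|\beta''|\le Ce^{0.9/\nu}$.

On $|\theta-\pi|\le1.7$ we have $2\beta>e$. Iterating backwards through a phase interval of length $0.4$ thus erases the bound on $\beta'$, and a further length $1$ erases the bound on $\beta''$. It follows that $\beta'\to b'$ on $|\theta-\pi|\le1.3$, and $\beta''\to b''$ on $|\theta-\pi|\le0.3$. The same contraction gives $\beta=\frac12(1+R\sin\frac\theta2)+O(\nu)$ near $\pi$.

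*The function $m$.* Near $[-t_-,0]$ we have $c\le-1/C$, so $m\ge0.09$ there. Elsewhere

$$m\to b-\tfrac14(r^2-1)=1-\tfrac14(r-1)^2, \tag{9}$$

which vanishes only at $\pi$. Near $\pi$ the convergence is in $C^2$, and the limit has second derivative $3/4$ at $\pi$. Also, near $\pi$,

$$m=1-\tfrac14\big(R\sin\tfrac\theta2-1\big)^2+O(\nu).$$

Hence $\min m>0$ when $R=3-\sqrt\nu$, and $\min m<0$ when $R=3+\sqrt\nu$. The zero set of $\min m$ separates these two sides of the parameter rectangle. It therefore contains a continuum $\Gamma$ joining the other two sides. Strict convexity near $\pi$ gives the remaining claims. ∎

Take $s\in\Gamma$ from now on. Since $m\ge0$, the strip $|y|\le\beta(\theta)$ is forward invariant. Its lower edge $-\beta$ is a torus with positive Lyapunov exponent.

### D. Finite-time Lyapunov exponents

Let $u=\beta+y$ and $w=\beta-y$ be the distances to the two edges. From (4),

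$$u_{n+1}=u_nw_n(1+O(\eta)),\qquad w_{n+1}=m_n+y_n^2(1+O(\eta)). \tag{10}$$

Also $|g'|=2|y|(1+O(\eta))<5$.

Suppose that $m_n\ge1-q^2$ for a fixed $q\in(0,1]$. Bernoulli's inequality gives $w-1+q^2\le q^2w^{1/q^2}$ for $w\ge0$, and hence

$$|g'_{\theta_n}(y_n)|\le2q\,w_{n+1}^{1/(2q^2)}(1+O(\eta)). \tag{11}$$

By (9) and $m\ge0$, this applies on $I_i$ with $q=q_i$. Products of the $w_n$ telescope by (10). So a lower bound on $u$ controls the expansion, even where the frozen map is chaotic.

To obtain such a bound, fix a small $\xi\le10^{-3}$ and put $\ell=2\beta-2\xi$. Treating the cases $u_n\le\xi$ and $u_n>\xi$ separately in (10) gives

$$u_{n+1}\ge\min\big(\ell_nu_n,\ \tfrac\xi2m_{n-1}\big)\qquad\text{whenever }w_n\ge m_{n-1}. \tag{12}$$

The condition on $w_n$ holds for every point that is an image of a point of the strip. Define

$$U(\theta)=\frac\xi2\inf_{j\ge0}\Big\{m(\theta-(j+2)\nu)\prod_{i=1}^j\ell(\theta-i\nu)\Big\},$$

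so that $U_{n+1}=\min(\ell_nU_n,\frac\xi2m_{n-1})$. The intervals

$$\mathcal C_\theta=\{y:\ u\ge U(\theta),\ w\ge m(\theta-\nu)\}$$

then satisfy $g_\theta(\mathcal C_\theta)\subset\mathcal C_{\theta+\nu}$. They contain $g_{\theta-\nu}(0)$, at which $u\ge0.008>U$.

For $\theta\in(t,2\pi-t_-)$, the integral $\int_{\theta-x}^\theta\ln a_t$ is positive for every $x>0$. It is at least $x/C$ when $(t,\theta)$ ranges over a compact set. Fix a closed arc $\mathcal F'\subset(t_1,t_2)$. For sufficiently small $\xi$, Lemma 3 then gives $\gamma>0$ such that $\prod_{i=1}^j\ell(\theta-i\nu)\ge e^{\gamma j}$, and hence

$$U(\theta)\ge C^{-1}\inf_{j\ge0}e^{\gamma j}\,\|\theta-(j+2)\nu-\theta_c\|^2. \tag{13}$$

This holds for $\theta\in\mathcal F$ and every $s\in\Gamma$. When $t=t_1$ it also holds for $\theta\in\mathcal F'$.

Define the exceptional sets

$$X_N=\{\theta:\ \|\theta-k\nu-\theta_c\|<e^{-\nu^2k}\text{ for some }k\ge\nu^2N\}.$$

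For fixed $\nu$, their measure decays exponentially in $N$. The count of close returns below is in the spirit of [8,10].

**Lemma 4.** *Let $\nu$ be small and $N\ge N_0(\nu)$. If $\theta\notin X_N$, the $N$-step map from phase $\theta-N\nu$ to phase $\theta$ has derivative at most $e^{-\chi N}$ in modulus on all of $\mathcal C_{\theta-N\nu}$.*

*Proof.* Write $\theta_n=\theta+n\nu$ for $-N\le n\le0$. Call $n$ *bad* if $\theta_n\in\mathcal F$ and $U_n<e^{-1/\sqrt\nu}$.

Consider a full revolution of the phase with no bad time. During its passage through $I_i$, from time $n$ to time $n'$,

$$\prod_{k=n}^{n'}w_{k+1}=(1+o(1))\frac{u_{n'+2}}{u_{n+1}}\le5e^{1/\sqrt\nu}.$$

Use (11) on the arcs $I_i$, and $|g'|\le2\beta(1+O(\eta))$ outside $\mathcal F$. By (7), the logarithm of the derivative over the revolution is at most $(-6\pi\chi+o(1))/\nu$. This is less than $-2\chi$ per step.

We now count the bad times. By (13), each has some $j\ge0$ with

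$$\|\theta_{n-j-2}-\theta_c\|<\rho_j:=Ce^{-(\nu^{-1/2}+\gamma j)/2}.$$

Suppose $j>\nu^{3/2}N$. Then $k=j+2-n$ satisfies $\nu^2N\le k\le3\nu^{-3/2}j$, so $\rho_j\le e^{-\nu^2k}$. This would put $\theta$ in $X_N$. Hence $j\le\nu^{3/2}N$.

Two bad times with the same $j$ satisfy $\|(n-n')\nu\|<2\rho_j<\nu$. They are therefore at least $1/\nu$ apart, and by (3) they are at least $(\nu^{-1/2}+j)^4/C$ apart. The number of bad times is thus at most

$$\sum_{j\le\nu^{3/2}N}\Big(1+\frac{CN}{(\nu^{-1/2}+j)^4}\Big)\le1+C\nu^{3/2}N.$$

The revolutions containing them, together with the two incomplete revolutions, occupy at most $C(\sqrt\nu N+1/\nu)$ steps. On these steps use $|g'|<5$. The lemma follows. ∎

Fix such a $\nu$. The images of $\mathcal C_{\theta-N\nu}$ at phase $\theta$ are nested compact intervals. Whenever $\theta$ lies outside some $X_N$, they shrink to a point $\psi(\theta)$. This defines an invariant measurable graph almost everywhere.

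Let $V_N(\theta)$ be the value at phase $\theta$ of the orbit started at $y=0$, $N+1$ steps earlier. For $N\ge N_0$,

$$|\psi(\theta)-V_N(\theta)|\le5e^{-\chi N}\quad(\theta\notin X_N),\qquad|V_N'|\le3\cdot5^N. \tag{14}$$

An orbit starting in the open strip has $u_1>0$. By (12),

$$u_n\ge\min(U_n,\ u_1\ell_1\cdots\ell_{n-1}).$$

The product tends to infinity, so the orbit eventually enters the intervals $\mathcal C$. Now apply Lemma 4 and the Borel–Cantelli lemma. For almost every initial phase, all such orbits converge exponentially to $\psi$ and have Lyapunov exponent at most $-\chi$. So does the orbit on $\psi$ itself.

### E. From torus to SNA

Everything so far holds along the whole of $\Gamma$. We now select a parameter at which the attractor meets the repelling torus.

**Lemma 5.** *For small $\nu$ there is $s\in\Gamma$ with $\psi(\theta_c)=0$.*

*Proof.* Put $\theta_n=\theta_c+n\nu$ for $n\le0$. By (3), for each fixed $n$ the phase $\theta_n$ lies outside $X_N$ for all large $N$, uniformly in $s$. Hence $y_n=\psi(\theta_n)$ is defined and lies in $\mathcal C_{\theta_n}$. By (14) it is continuous in $s$. We follow this orbit from its last visit to $\mathcal F'$ before time $0$.

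*The end $t=t_1$.* During this visit $2<|n|\nu<2.6$. In (13) the distance is $\|(j+2-n)\nu\|$. It exceeds $1$ for $j\le1/\nu$, and exceeds $e^{-(4j)^{1/4}}$ for larger $j$ by (3). Therefore $u_n\ge U_n\ge1/C$.

On $\mathcal F'$ we have $\beta\ge1+1/C$, because $r>1$. So while $y_n\le0$, Eq. (10) makes $u_n$ grow by a fixed factor at each step. Within a bounded number of steps there is a time $n_*$ with $y_{n_*}>0$. We keep this integer $n_*$ fixed as $s$ varies. The phase $\theta_{n_*}$ then changes only by $o(1)$. Write $\bar r=r(\theta_{n_*})$, so that $\bar r\ge1+1/C$.

*The end $t=t_2$.* Apply $u_{n+1}\le2\beta_nu_n(1+O(\eta))$ from the phase $-t_-$ onwards. This gives

$$u_{n_*},\ u_{n_*+1}\le\exp\{[A(\theta_{n_*})-A(t_2)+o(1)]/\nu\}\to0.$$

So $y_{n_*}$ and $y_{n_*+1}$ are negative at this end.

Since $\Gamma$ is connected, $y_{n_*}=0$ at some parameter. At that parameter

$$y_{n_*+1}=\tfrac12(\bar r-1)+\tfrac14(\bar r-1)^2+o(1). \tag{15}$$

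*The target.* Define a backward orbit by $Q_0=0$ and $g_{\theta_n}(Q_n)=Q_{n+1}$, with $Q_n>0$ for $n<0$. We claim that it exists back to time $n_*+1$, and that

$$Q_{n_*+1}=\tfrac12(\bar r-1)+o(1). \tag{16}$$

Its first steps approximate the iteration $Q\mapsto\sqrt{2-Q}$, which converges to $1$. So for any small $\delta>0$, it is within $\delta$ of $P$ after a bounded number of steps. From then on, Lemma 2(b) gives

$$(Q_n+P_n)(Q_n-P_n)=-(Q_{n+1}-P_{n+1})+O(e^{-2/\nu}).$$

While $|Q-P|\le2\delta$, the next backward step is defined and the coefficient is $r-1+O(\delta)$. By (5), the product of the coefficients from the start of this stage is always at least $1$, if $\delta$ is small. Since $J_-<0.754$, every product of consecutive coefficients is at least $e^{-1/\nu}$. By induction,

$$|Q_n-P_n|\le\delta+C\nu^{-1}e^{-1/\nu}.$$

This proves the claim.

The function $y_{n_*+1}-Q_{n_*+1}$ is continuous on $\Gamma$. It is negative at the end $t=t_2$, and positive at the parameter in (15), by (16). At one of its zeros the two orbits coincide from time $n_*+1$ on. Thus $y_0=Q_0=0$. ∎

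### F. Strangeness and the fraction of positive exponents

Fix the parameter of Lemma 5, and let

$$Y_N=\{\theta\notin X_N:\ \|\theta-\theta_c\|\le6^{-N}\}.$$

For large $N$ and $\nu^2N\le k\le N^2$, Eq. (3) gives $\|k\nu\|>6^{-N}+e^{-\nu^2k}$. These values of $k$ therefore remove nothing from the arc $\|\theta-\theta_c\|\le6^{-N}$. Larger values remove a set of measure at most a constant times $e^{-\nu^2N^2}$. Hence $|Y_N|\ge6^{-N}$.

Apply (14) at $\theta\in Y_N$ and at $\theta_c$. Since $\psi(\theta_c)=0$,

$$|\psi(\theta)|\le10e^{-\chi N}+3(5/6)^N .$$

As $m(\theta_c)=0$, two applications of (10) give a constant $\chi_1>0$ such that, for large $N$,

$$0\le\psi(\theta+2\nu)+\beta(\theta+2\nu)\le e^{-\chi_1N}\qquad(\theta\in Y_N). \tag{17}$$

*Strangeness.* By (17), the support of the invariant measure on $\psi$ contains the point of the torus $-\beta$ at phase $\theta_c+2\nu$. The support is closed and forward invariant, so it contains the entire torus.

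Suppose that $\psi$ agreed almost everywhere with a continuous function on some arc. Finitely many forward images of that arc cover the circle, so the support would be a single continuous curve. That curve would be $-\beta$. This is impossible, since $\psi$ and $-\beta$ have Lyapunov exponents of opposite sign.

*Positive exponents.* An orbit starting as in (17) has $u\le5^ne^{-\chi_1N}\le\xi/2$ for at least $\chi_1N/4$ steps. During this time $|g'|\ge\ell$, so its derivative grows exponentially. Thus, for large $n$, a set of phases of measure at least $e^{-C_1n}$ has exponentially large $n$-step derivative on $\psi$, where $C_1$ is independent of $n$. Conversely, by Lemma 4 the $n$-step derivative is at most $e^{-\chi n}$ outside a set of exponentially small measure.

*Return to Eq. (1).* The graph $\psi$ and its first $p-1$ images under Eq. (1) are the bands of the Theorem. The strip is $|x-\frac12|<\beta/(\alpha_p|M|)$. If any band were continuous on an arc, its forward image $\psi$ would be too.

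An orbit segment of length $N$ consists of $N/p+O(1)$ steps of $g$ and at most two incomplete returns. The derivative over an incomplete return is bounded above. Near the repelling torus, where $|y|\ge0.08$, it is also bounded below. The estimates of Sections III D and III F therefore give statements 1–3, with $\Lambda\le-\chi/p$. Letting $\nu\to0$ in Lemma 1 produces the required sequence of parameters. This proves the Theorem. ∎

## IV. SUMMARY

The forced logistic map has true strange nonchaotic attractors, with the cosine forcing and golden mean frequency used in numerical work. They lie inside the parameter region charted in [3], in periodic windows. They accumulate, as $\epsilon\to0$, on every Misiurewicz point of the unforced map. Their parameters therefore also accumulate on the end of the period-doubling cascade, which is a limit of band-merging points.

Compared with the earlier existence results for logistic maps [8,9], no specially shaped or strong forcing is needed. The exponential law for $F_+(N)$, seen numerically in [3] and proved for pinched monotone maps in [10], holds on these attractors, whose fibre maps are neither pinched nor monotone.

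The construction tunes both $\alpha$ and $\epsilon$, and the amplitudes obtained are very small. It does not show that SNAs occupy a set of positive area in the phase diagram. Nor does it decide the nature of the attractors at the particular parameter values examined in [3], including the power law reported there at the intermittent transition.
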